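\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremintr}{Theorem}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Fp{\mathbb F_p}
\def\Ga{\mathbb G_a}
\def\Gm{\mathbb G_m}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\kb{{\bar k}}
\def\CH{\mathrm{CH}}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}
\def\trdeg{\operatorname{trdeg}}
\def\perf{\mathrm{perf}}
\def\st#1{{}^*\!#1}
\def\sx{\mathsf x}

\begin{document}

\title[Reciprocity with modulus and a local-global principle]
{Reciprocity with modulus and a local-global principle for commutative algebraic groups over finite fields}
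\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism from a smooth variety $U$ over a finite field to a commutative algebraic group obeys a reciprocity law with a modulus. For affine $U$ with a good compactification, we prove a converse which respects arbitrary algebraic constraints. In particular, a system of polynomial equations over $\cO(U)$ has a solution in the perfection of $\cO(U)$ if and only if it has solutions in all residue fields which together obey such a law. The proof combines wildly ramified class field theory with a new local-global principle. The latter holds for every closed subscheme and every finitely generated Frobenius module in a connected commutative algebraic group over a finite field, with unipotent part allowed, and for a base of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k=\mathbb F_q$ be a finite field of characteristic $p$. Let $X$ be a smooth projective geometrically connected variety of dimension $d\geq 1$ over $k$, and let $U\subset X$ be an affine open subset whose complement is a simple normal crossing divisor. Wildly ramified class field theory describes $\pi_1^{\mathrm{ab}}(U)$ by groups attached to the effective divisors $D$ with support $X-U$. The duality theorem of Jannsen, Saito and Zhao \cite{JSZ}, refined in \cite{KM}, gives
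\[
\varprojlim_D H^d(X,W_m\Omega^d_{X|D,\log})\cong \pi_1^{\mathrm{ab}}(U)/p^m ,
\]
and the existence theorem of Kerz and Saito (\cite{KS}, \cite{BKS}) uses the Chow groups with modulus $\CH_0(X|D)$. The outcome is that a $\Z/n\Z$-valued function on the closed points of $U$ comes from a covering exactly when it obeys a reciprocity law with some modulus.

For curves, this theory goes back to the theorem of Rosenlicht and Serre that a morphism to a commutative algebraic group obeys such a law \cite{Se}. So one may ask whether the reciprocity law also recognizes morphisms, and whether it still does so when the values are required to satisfy nonlinear equations. In this paper we answer both questions.

\medbreak
Let $G$ be a smooth connected commutative algebraic group over $k$, and let $F$ denote the $q$-Frobenius endomorphism of any $k$-scheme. A map of sets $s\colon U(\kb)\to G(\kb)$ is called \emph{equivariant} if it commutes with $F$. Such maps form the compact group $\prod_{x\in|U|}G(k(x))$, and limits of maps are taken in this group, that is, pointwise. We say that $s$ \emph{has modulus} $D$ if its linear extension factors through $\CH_0(X_\kb|D)$. Explicitly, this means that
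\[
\sum_{c\in\nu^{-1}(U)}\operatorname{ord}_c(f)\,s(\nu(c))=0
\]
for every finite morphism $\nu\colon C\to X_\kb$ from a smooth connected projective curve whose image meets $U$, and every $f\in\kb(C)^\times$ with $f\equiv1\bmod\nu^*D$. A morphism from the perfection $U^{\perf}$ to $G$ has the form $F^{-m}\gamma$ with $\gamma\in G(U)$, and it defines an equivariant map with a modulus.

\begin{theoremintr}[see Theorem \ref{main}]\label{I1}
Let $Y\subset U\times G$ be a closed subscheme, and let $s\colon U(\kb)\to G(\kb)$ be an equivariant map whose graph lies in $Y$. Then $s$ has a modulus if and only if it is a limit of sections of $Y$ over $U^{\perf}$ which have a common modulus.
\end{theoremintr}

For $G=\Ga^n$ the scheme $Y$ is an arbitrary affine $U$-scheme of finite type. Thus any system of polynomial equations over $\cO(U)$ is solvable in $\cO(U)^{\perf}$ if and only if it has solutions in the residue fields which obey a reciprocity law with a modulus. The modulus, the perfection and the limit are all needed (Remark \ref{sharp}). One consequence is that maps between class groups which respect points come from geometry.

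\begin{theoremintr}[see Theorem \ref{hom}]\label{I2}
Let $(X',U')$ be a second pair as above, and let $D'$ be a modulus of a closed immersion $\iota\colon U'\to G$. Let
\[
\varphi\colon\CH_0(X_\kb|D)\to\CH_0(X'_\kb|D')
\]
be a Galois equivariant homomorphism which takes classes of points to classes of points. Then the induced map on points is a limit of $k$-morphisms $f_n\colon U\to U'$ such that the $\iota f_n$ have a common modulus.
\end{theoremintr}

Class field theory enters through an existence theorem with values in $G$: the maps with a modulus are the limits of elements of finitely generated $\Z[F]$-submodules of $G(U)$ (Theorem \ref{existence}). The nonlinear part of Theorem \ref{I1} is then the following local-global principle, which needs no compactification.

\begin{theoremintr}[see Corollary \ref{LG}]\label{I3}
Let $U$ be any geometrically integral variety of positive dimension over $k$. Let $\Gamma\subset G(U)$ be a finitely generated $\Z[F]$-submodule and $Y\subset U\times G$ a closed subscheme. Then
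\[
\overline{\Gamma}\cap\prod_{x\in|U|}Y(\widehat\cO_{U,x})=\overline{\Gamma\cap Y(U)}
\qquad\text{in}\quad\prod_{x\in|U|}G(\widehat\cO_{U,x}),
\]
where the points of $Y$ are taken over $U$.
\end{theoremintr}

For example, consider equations $P(t,L_1(t),\dots,L_r(t),t^{n_1},\dots,t^{n_l})=0$ whose unknowns are additive polynomials $L_i$ and integers $n_i$. A system of such equations is solvable as soon as it is solvable modulo every polynomial prime to $t$.

\medbreak
Let us recall the closest earlier results. For $d=1$ and $G$ a split torus, Theorem \ref{I3} is the function field form of Skolem's conjecture, which Sun formulated and proved in rank one \cite{Su}. For $d=1$ and $G$ an abelian variety, it gives the constant case of Conjecture C of Poonen and Voloch \cite{PV}. That conjecture was proved for abelian varieties without isotrivial quotient by Creutz \cite{Cr}, following \cite{PV}. Creutz and Voloch \cite{CV} studied constant curves, and they described equivariant maps between Jacobians by Tate's theorem, as is done in \S4 below.

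In these cases the relevant ramification is tame and $\Gamma$ is a finitely generated group. Our main concern is the wild case, where $G$ has a unipotent part and $\Gamma$ is in general not a finitely generated group. Here Bell, Ghioca and Moosa \cite{BGM} showed that $\Gamma\cap Y(U)$ is an automatic set, and Ghioca and Scanlon \cite{GS} studied adelic closures for Drinfeld modules. Harari and Voloch \cite{HV} showed that Artin--Schreier descent accounts for integral points of affine varieties over global function fields. Their theorem starts from points over all completions, whereas Theorem \ref{I1} uses only the residue fields of $U$. We do not treat nonconstant groups $G$, and our proof gives no bound for the congruences which have to be tested.

\medbreak
To prove Theorem \ref{I3}, we expand an approximate solution in powers of $F$ with digits in a finite set. A suitable long block of digits turns out to be a generic point of a coset of an algebraic subgroup $S$, and to be periodic modulo $S$. Removing the periodic part gives a candidate for an exact solution. An auxiliary polynomial shows that the whole $S$-coset of the candidate lies in $Y$. The use of expansions and Cartier operators follows \cite{De}, \cite{AB} and \cite{BGM}. Stabilizer arguments of this kind are familiar from \cite{Hr} and \cite{MS}, and the auxiliary polynomial is in the spirit of Stepanov's method \cite{Bo}.

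\bigskip
The sections are arranged as follows.

In \S1 we collect estimates for heights and construct the expansions. In \S2 we determine the structure of a long expansion, and in \S3 we prove the local-global principle. The existence theorem is proved in \S4, independently of \S\S1--3. In \S5 we combine the two results.

\section{Heights and expansions in powers of Frobenius}

In \S\S1--3, $U$ is a geometrically integral variety of dimension $d\geq1$ over $k$, with function field $K$ and generic point $u\in U(K)$. We fix a finitely generated $\Z[F]$-submodule $\Gamma\subset G(U)$ and a locally closed immersion $G\subset\mathbb P^n$. We write $k_m$ for the extension of $k$ of degree $m$. Note that $F\circ\gamma=\gamma\circ F$ for $\gamma\in G(U)$.

\subsection{Degrees and heights}

Choose a dense affine open subset $V=\operatorname{Spec}R$ of $U$ and elements $t_1,\dots,t_d\in R$ such that $R$ is finite, free and \'etale over a ring $R_0=k[t_1,\dots,t_d,1/\Delta]$. Embed $V$ as a closed subscheme of an affine space. Let $\bar V$ be the normalization of its projective closure, and let $H$ be the pullback of the hyperplane at infinity. For $f\in R$ put
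\[
\deg f=\min\{i\geq0\mid f\in H^0(\bar V,\cO(iH))\}.
\]
There are only finitely many elements of bounded degree. Since $H$ is ample, there are finitely many $\theta_\nu\in R$ such that every $f\in R$ is a polynomial of degree at most $\deg f$ in the $\theta_\nu$.

\begin{lemma}\label{degrees}
There is a constant $C$ with the following properties.
\begin{itemize}
\item[(i)] Let $Q$ be a power of $p$, and write $f\in R$ uniquely as $f=\sum_i t^if_i^{Q}$, with $i\in\{0,\dots,Q-1\}^d$ and $f_i\in R$. Then $\deg f_i\leq C(1+\deg f/Q)$.
\item[(ii)] If $0\neq f\in R$ vanishes to order at least $\mu$ at each point of a set $\Xi\subset V(k_m)$, then
\[
\mu\cdot\#\Xi\leq C\,q^{m(d-1)}\deg f.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\|f\|$ be the least degree of a polynomial in the $\theta_\nu$ which represents $f$. Then $\|f\|$ and $\deg f$ are each bounded by a multiple of the other. A monomial in the $\theta_\nu$ is the $p$-th power of a monomial times one of finitely many monomials. So for $Q=p$ we have $\|f_i\|\leq\|f\|/p+c$ with $c$ fixed. Iteration gives $\|f_i\|\leq\|f\|/Q+2c$ for every $Q$.

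(ii) Multiplication by $\theta_\nu$ is given by a fixed matrix over $R_0$. Hence the norm $N_{R/R_0}(f)$, multiplied by a suitable power of $\Delta$, is a nonzero polynomial in the $t_i$ of degree at most a constant times $\deg f$. This polynomial is divisible by $f$ in $R$. As $V\to\mathbb A^d$ is \'etale, it vanishes to order at least $\mu$ on the image of $\Xi$, which has at least $\#\Xi/[R:R_0]$ elements. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the multiplicities of a nonzero polynomial of degree $e$ at the points of $k_m^d$ have sum at most $e\,q^{m(d-1)}$.
\end{proof}

For a $K$-point $y$ of a projective space, let $h(y)$ be the minimum of $\max_i\deg f_i$ over all systems of homogeneous coordinates $f_i\in R$ of $y$. Clearly $h(Fy)\leq q\,h(y)$. On each member of a finite open covering of $G\times G$, the addition is given by a tuple of bihomogeneous forms. Hence there is $C_0\geq1$ such that
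\begin{equation}\label{add}
h(y+y')\leq C_0\,(h(y)+h(y'))\qquad\text{for }y,y'\in G(K).
\end{equation}

\subsection{Expansions}

\begin{lemma}\label{digits}
There are a finite set $\Sigma\subset\Gamma$ containing $0$ and a constant $C$ such that:
\begin{itemize}
\item[(i)] for every $m\geq1$, each class in $\Gamma/(F^{2m}-F^m)\Gamma$ contains an element $\sum_{0\leq i<2m}F^i\xi_i$ with $\xi_i\in\Sigma$;
\item[(ii)] $h(\sum_{0\leq i<a}F^i\xi_i)\leq Cq^a$ for all $a$ and all $\xi_i\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $G$ is an extension of an abelian variety by the product of a torus and a unipotent group. The unipotent group is killed by a power of $p$, and the torus by $F^r-q^r$ for some $r$. The abelian variety is killed by the characteristic polynomial of $F$. So there is a nonzero $\Pi\in\Z[T]$ with $\Pi(F)=0$ on $G$, all of whose complex roots have absolute value $q$ or $q^{1/2}$.

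Put $E=\Z[T]/(T^{2m}-T^m)$, and give $E\otimes\mathbb R$ the maximum norm for the basis $1,T,\dots,T^{2m-1}$. Multiplication by $T$ has norm at most $2$, so multiplication by $\Pi$ has norm at most a constant $c$ independent of $m$. Moreover $\Pi$ is invertible in $E\otimes\mathbb R$. Given $x\in E$, choose $x'\in E$ within distance $1$ of $\Pi^{-1}x$. Then the coefficients of $x-\Pi x'$ are bounded by $c$. We may therefore take for $\Sigma$ the set of linear combinations of fixed generators of $\Gamma$ with integer coefficients bounded by $c$.

(ii) Let $h_a$ be the maximum of the heights in question, and choose $r$ with $q^r\geq2C_0$. By \eqref{add} we have $h_{a+r}\leq C_0(h_a+q^ah_r)$. Hence $h_{a+r}/q^{a+r}\leq\frac12(h_a/q^a+h_r)$, and $h_a/q^a$ is bounded.
\end{proof}

\section{The structure of a long expansion}

\subsection{Independence of low and high digits}

Fix a nonprincipal ultrafilter on $\N$, and write $\st{E}$ for the ultrapower of a set $E$. Sums, degrees, subschemes and so on which depend on elements of ultrapowers are formed componentwise. Assertions about them are meant for almost all components. Elements of $\N\subset\st{\N}$ are called \emph{ordinary}, and the others \emph{infinite}. For $a,b\in\st{\N}$ we write $a\ll b$ if $b-a$ exceeds every ordinary integer. A quantity is $O(q^a)$ if it is bounded by an ordinary multiple of $q^a$.

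We work in the algebraically closed field $\Omega=\st{\bar K}$. For $a\in\st{\N}$, the map $F^a\colon f\mapsto f^{q^a}$ is an automorphism of $\Omega$ over $k$. Put
\[
K_a=F^a(K),\qquad A_a=F^a(\st{K}),\qquad
B_a=\operatorname{Frac}\{f\in\st{R}\mid\deg f=O(q^a)\}.
\]
Then $K_a\subset A_a\cap B_a$. The fields $A_a$ decrease with $a$, and the fields $B_a$ increase. A $\st{K}$-point of a projective space is rational over $B_a$ if and only if its height is $O(q^a)$.

\begin{lemma}\label{indep}
\begin{itemize}
\item[(i)] $B_a$ and $A_a$ are linearly disjoint over $K_a$.
\item[(ii)] If $a\ll b$, then $B_a$ and $A_b$ are linearly disjoint over $k$.
\item[(iii)] $B_a$ is algebraically closed in $\st{K}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f_1,\dots,f_r\in\st{R}$ have degree $O(q^a)$, and write $f_\nu=\sum_it^if_{\nu,i}^{q^a}$. By Lemma \ref{degrees}(i), the vectors $(f_{1,i},\dots,f_{r,i})$ lie in a fixed finite subset of $R^r$. So the set $E\subset R^r$ of vectors which occur is the same for almost all components. For $c_\nu\in\st{K}$, the relation $\sum c_\nu^{q^a}f_\nu=0$ holds if and only if $\sum c_\nu e_\nu=0$ for all $e\in E$. If this linear system has a nonzero solution over $\st{K}$, then it has one over $K$.

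(ii) By (i) it suffices to show that $K_a$ and $A_b$ are linearly disjoint over $k$. After applying $F^{-a}$ we may assume that $a=0$. Let $f_1,\dots,f_r\in K$ be linearly dependent over $A_b$. Then they are dependent over $K^{q^i}$ for every ordinary $i$. Let $E_i\subset K^r$ be the $K$-span of the relations with coefficients in $K^{q^i}$. These nonzero spaces decrease, so they stabilize. The reduced echelon basis of the stable space has entries in $\bigcap_iK^{q^i}=k$. Hence the $f_\nu$ are dependent over $k$.

(iii) Let $f\in\st{K}$ be algebraic over $B_a$. After multiplying $f$ by a nonzero element of $B_a$, we may assume that it satisfies a monic equation with coefficients in $\st{R}$ of degree at most $i=O(q^a)$. Since $\bar V$ is normal, we get $f\in\st{R}$ and $\deg f\leq i$.
\end{proof}

\subsection{The subgroup attached to an expansion}

Let $m\in\st{\N}$ be infinite, and let $(\xi_i)_{0\leq i<2m}$ be a sequence in $\Sigma$, given componentwise. Put
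\[
\tau_{ab}=\sum_{a\leq i<b}F^i\xi_i\in\st{\Gamma}.
\]
This point is rational over $A_a$, and it is rational over $B_b$ by Lemma \ref{digits}(ii).

\begin{proposition}\label{structure}
There exist $m\leq a\ll b\leq2m$, a smooth connected $k$-subgroup $S\subset G$ with quotient map $\pi\colon G\to G'=G/S$, points $\alpha,\alpha'\in G'(\bar K)$, an element $\delta\in\Gamma$, and ordinary integers $r\geq1$ and $l\geq0$, such that
\begin{itemize}
\item[(i)] $\trdeg(K_aK_b(\tau_{ab})/K_aK_b)=\dim S$;
\item[(ii)] $\pi\tau_{ab}=F^b\alpha+F^a\alpha'$;
\item[(iii)] $F^l(F^r-1)\alpha=\pi\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: the subgroup.} For $m\leq a\ll b\leq2m$, let $W_{ab}$ be the Zariski closure of $\tau_{ab}$ over the algebraic closure $\overline{K_aK_b}$. We view it as an irreducible closed subvariety of $G_\Omega$. Choose $a,b$ such that $w=\dim W_{ab}$ is minimal.

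Let $a\ll c\ll b$. We have
\[
K_aK_c(\tau_{ac})\subset B_c,\qquad K_cK_b(\tau_{cb})\subset A_c ,
\]
so these two fields are linearly disjoint over $K_c$. By Lemma \ref{indep}(ii), the fields $K_a,K_c,K_b$ are algebraically independent over $k$. Counting transcendence degrees, we see that $(\tau_{ac},\tau_{cb})$ is a generic point of $W_{ac}\times W_{cb}$ over $\overline{K_aK_cK_b}$. Since $\tau_{ac}+\tau_{cb}=\tau_{ab}$, it follows that
\[
W_{ac}+W_{cb}\subset W_{ab}.
\]
By minimality all three varieties have dimension $w$. So $W_{ac}+g=W_{ab}$ for every $g\in W_{cb}$. The reduced stabilizer $S$ of $W_{ab}$ therefore contains $W_{cb}-W_{cb}$ and has dimension at least $w$. Hence $W_{ab}=\tau_{ab}+S$, the group $S$ is connected of dimension $w$, and $W_{ac}$ and $W_{cb}$ are also cosets of $S$. This gives (i).

Apply this to $c$ and $c'$, where $a\ll c\ll c'\ll b$. We find that $S$ is defined both over $\overline{K_aK_c}$ and over $\overline{K_{c'}K_b}$. These fields intersect in $\kb$ by Lemma \ref{indep}(ii), so $S$ is defined over $\kb$. The group $\operatorname{Aut}(\Omega/\st{K})$ preserves $W_{ab}$, and hence $S$. It maps onto $\operatorname{Gal}(\kb/k)$, because $k$ is algebraically closed in $\st{K}$. Thus $S$ is defined over $k$.

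\medbreak
\textbf{Step 2: separation of variables.} By Step 1, the points $\pi\tau_{ab}$, $\pi\tau_{ac}$ and $\pi\tau_{cb}$ are algebraic over $K_aK_b$, $K_aK_c$ and $K_cK_b$ respectively. Let $W_1\subset V\times G'$ be the closure of $(F^cu,\pi\tau_{ac})$ over $\overline{K_a}$, and let $W_2$ be the closure of $(F^cu,\pi\tau_{cb})$ over $\overline{K_b}$. Consider the set of $x\in V(\Omega)$ such that the fibres $W_{1,x}$ and $W_{2,x}$ are finite and
\[
\pi\tau_{ab}\in W_{1,x}+W_{2,x}.
\]
This set is constructible over $\overline{K_aK_b}$. It contains $F^cu$, which is generic over that field. So it contains a point $x\in V(\kb)$. For this $x$, the points of $W_{1,x}$ are rational over $\overline{K_a}=F^a(\bar K)$, and those of $W_{2,x}$ are rational over $F^b(\bar K)$. This proves (ii).

\medbreak
\textbf{Step 3: periodicity.} The subgroup $\Gamma'=\bigcup_{l\geq0}F^{-l}\pi(\Gamma)$ of $G'(\bar K)$ is stable under $F$ and $F^{-1}$. Reading (ii) componentwise, we get $F^i\alpha+\alpha'\in\Gamma'$ for infinitely many ordinary integers $i$, since $b-a$ is infinite. Subtracting two of these relations gives $(F^r-1)\alpha\in\Gamma'$ for some $r\geq1$. This is (iii).
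\end{proof}

\section{The local-global principle}

Fix a closed subscheme $Y\subset U\times G$. For $m\geq1$, let $Z_m\subset U$ be the finite closed subscheme defined by $F^{2m}=F^m$. It is the inverse image under $F^m$ of the reduced subscheme whose geometric points are $U(k_m)$.

\subsection{The approximation theorem}

\begin{theorem}\label{approx}
Let $Z\subset U$ be a finite closed subscheme. There is $m_0\geq1$ such that the following holds for every positive multiple $m$ of $m_0$ and every $0\leq j\leq m$. If $\gamma\in\Gamma$ and $(F^j,\gamma)\colon U\to U\times G$ maps $Z_m$ into $Y$, then there is $\gamma'\in\Gamma$ such that $\gamma'|_Z=\gamma|_Z$ and $(F^j,\gamma')$ maps $U$ into $Y$.
\end{theorem}

The proof occupies \S\ref{candidate} and \S\ref{auxiliary}. We first record the cases $j=0$ and $j=m$.

\begin{corollary}\label{LG}
In $\prod_xG(\widehat\cO_{U,x})$ we have
$\overline{\Gamma}\cap\prod_xY(\widehat\cO_{U,x})=\overline{\Gamma\cap Y(U)}$.
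\end{corollary}

\begin{proof}
The left side is closed, so it contains the right side. Let $g$ belong to the left side, and let $Z$ be given. Choose $\gamma\in\Gamma$ which agrees with $g$ on $Z$ and on $Z_{m_0}$. The theorem with $j=0$ gives an element of $\Gamma\cap Y(U)$ which agrees with $g$ on $Z$.
\end{proof}

\begin{corollary}\label{residual}
Let $s\colon U(\kb)\to G(\kb)$ be a pointwise limit of elements of $\Gamma$, with graph in $Y$. Let $E\subset U(\kb)$ be finite. For every sufficiently divisible $m$ there is $\gamma'\in\Gamma$ such that $F^{-m}\gamma'$ is a section of $Y$ over $U^{\perf}$ which agrees with $s$ on $E$.
\end{corollary}

\begin{proof}
Let $Z$ be the reduced subscheme determined by $E$. Take a multiple $m$ of $m_0$ with $E\subset U(k_m)$, and choose $\gamma\in\Gamma$ which agrees with $s$ on $U(k_m)$. Then $(F^m,F^m\gamma)=(\mathrm{id},\gamma)\circ F^m$ maps $Z_m$ into $Y$. Apply the theorem to $F^m\gamma$ with $j=m$.
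\end{proof}

\subsection{Construction of the solution}\label{candidate}

Suppose that Theorem \ref{approx} fails, and choose a counterexample for each $m_0=\nu!$. These define $j\leq m$ in $\st{\N}$ and $\gamma\in\st{\Gamma}$, where $m$ is divisible by every ordinary positive integer and $(F^j,\gamma)$ maps $Z_m$ into $Y$. We obtain a contradiction by constructing $\gamma'\in\st{\Gamma}$ with the two required properties.

The powers of $F$ on the finite scheme $Z$ are eventually periodic. Hence $F^{i+m}=F^i$ on $Z$ for every infinite $i$, and in particular $Z\subset Z_m$. The elements of $(F^{2m}-F^m)\st{\Gamma}$ vanish on $Z_m$. By Lemma \ref{digits} we may therefore assume that
\[
\gamma=\sum_{0\leq i<2m}F^i\xi_i,\qquad\xi_i\in\Sigma.
\]
Take $a,b,S,\pi,\alpha,\alpha',\delta,r,l$ from Proposition \ref{structure}, and put $w=\dim S$. Note that $b-m$ is infinite and that $b-m\leq m\leq a$. Let $Z'\subset U$ be defined by $F^b=F^{b-m}$, so that $Z\subset Z'\subset Z_m$. We move the digits in positions $\geq b$ down by $m$ places and put
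\[
z=\sum_{0\leq i<a}F^i\xi_i+\sum_{b\leq i<2m}F^{i-m}\xi_i\in G(B_a),\qquad y=z+\tau_{ab}.
\]
Then $y=\gamma$ on $Z'$. Now define
\[
\eta=(1+F^r+F^{2r}+\dots+F^{m-r})\delta,\qquad\varepsilon=F^{b-m-l}\eta,\qquad\gamma'=y-\varepsilon .
\]

The restriction of $\varepsilon$ to $Z$ is a sum of $m/r$ consecutive terms of a periodic sequence in the finite group $G(Z)$. As $m/r$ is divisible by every ordinary positive integer, this sum is zero. Thus $\gamma'|_Z=\gamma|_Z$. Since $U$ is integral and $Y$ is closed, it remains to show that $(F^ju,\gamma')\in Y(\st{K})$.

By Proposition \ref{structure}(iii) we have $\pi\varepsilon=(F^b-F^{b-m})\alpha$. So by (ii) of that proposition,
\[
\beta:=\pi\gamma'=\pi z+F^a\alpha'+F^{b-m}\alpha .
\]
This point is rational over $\st{K}$ and algebraic over $B_a$. By Lemma \ref{indep}(iii) it is rational over $B_a$. The generic value of the morphism
\[
\lambda=(F^j,F^{b-m},\beta)\colon V\to V\times V\times G'
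\]
is therefore rational over $B_a$. Let $\Lambda\subset V\times V\times G'$ be the Zariski closure of this value over $k$, and put $L=k(\Lambda)\subset B_a$. Then $\lambda$ factors through $\Lambda$. Define a closed subscheme of $G_L$ by
\[
Y_0=\{g\in G_L\mid(F^ju,g)\in Y,\ \pi g=\beta\}.
\]
It is contained in $\pi^{-1}(\beta)$, which is an $S$-torsor and hence integral of dimension $w$. If $\dim Y_0=w$, then $Y_0=\pi^{-1}(\beta)$ contains $\gamma'$. So the following proposition completes the proof of Theorem \ref{approx}.

\begin{proposition}\label{dimension}
The scheme $Y_0$ is nonempty of dimension $w$.
\end{proposition}

For its proof we need a large subscheme of $Z'$ on which $\varepsilon$ vanishes.

\begin{lemma}\label{zeros}
There are a closed subscheme $Z''\subset Z'\cap V$ with $\varepsilon|_{Z''}=0$ and a real number $c>0$ such that $\deg\Phi\geq c\,q^b$ for every nonzero $\Phi\in\st{R}$ which vanishes on $Z''$.
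\end{lemma}

\begin{proof}
Let $\Xi=\{x\in V(k_m)\mid\eta(x)=0\}$, which we also view as a reduced subscheme of $V$. Put $Z''=(F^{b-m-l})^{-1}(\Xi)$. Then $Z''\subset Z'$ and $\varepsilon|_{Z''}=0$. A function which vanishes on $Z''$ vanishes to order at least $q^{b-m-l}$ at each point of $\Xi$.

By Lang's theorem, $\widetilde V=\{(x,g)\in V\times G\mid(F^r-1)g=\delta(x)\}$ is a finite \'etale covering of $V$. For $(x,g)\in\widetilde V(k_m)$ we have $\eta(x)=(F^m-1)g=0$. The geometric components of $\widetilde V$ are defined over $k_m$. So the Lang--Weil estimate gives $\#\Xi\geq q^{md}/(2\,\#G(k_r))$. Now apply Lemma \ref{degrees}(ii).
\end{proof}

\subsection{The auxiliary polynomial}\label{auxiliary}

\begin{proof}[Proof of Proposition \ref{dimension}]
Suppose that $\dim Y_0<w$, which for $w=0$ means that $Y_0$ is empty. Let $e$ and $N$ be ordinary positive integers, to be chosen at the end. The real constants $C_1,\dots,C_4$ below depend on neither of them.

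\medbreak
\textbf{Step 1: removing the top $N$ digits.} Put
\[
\sigma=\sum_{0\leq i<N}F^i\xi_{b-N+i}\in\Gamma,\qquad v=F^{b-N}u,\qquad y_N=y-F^{b-N}\sigma=z+\tau_{a,b-N}.
\]
By Lemma \ref{digits}(ii) and \eqref{add}, we have $h(y_N)\leq C_1q^{b-N}$.

The field $B_a(v,y_N)$ is a finite extension of $B_aK_b(\tau_{ab})$, and $K_aK_b(\tau_{ab})\subset A_a$. So Lemma \ref{indep} and Proposition \ref{structure}(i) give
\[
\trdeg(B_a(v,y_N)/B_a)=\trdeg(K_aK_b(\tau_{ab})/K_a)=d+w .
\]
Also $t_1(v),\dots,t_d(v)$ is a transcendence basis of $B_a(v)$ over $B_a$. After renumbering the homogeneous coordinates $\sx_0,\dots,\sx_n$ of $\mathbb P^n$, we may thus assume that $\sx_0(y_N)\neq0$ and that
\begin{equation}\label{transc}
t_1(v),\dots,t_d(v),\ \frac{\sx_1}{\sx_0}(y_N),\dots,\frac{\sx_w}{\sx_0}(y_N)\quad\text{are algebraically independent over }L.
\end{equation}

Let $\cY\subset\Lambda\times V\times G$ be the closed subscheme of points $((x_0,x_1,g'),x,g)$ such that
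\[
F^Nx=x_1,\qquad(x_0,g+\sigma(x))\in Y,\qquad\pi(g+\sigma(x))=g' .
\]
On $Z''$ we have $F^b=F^{b-m}$, $(F^j,y)\in Y$ and $\pi y=\beta$. Hence
\begin{equation}\label{into}
(\lambda,F^{b-N},y_N)\colon V\to\Lambda\times V\times G\quad\text{maps $Z''$ into $\cY$.}
\end{equation}
Let $T\subset V_L$ be the fibre of $F^N$ over $F^{b-m}u\in V(L)$. It is finite of degree $q^{Nd}$ over $L$. The generic fibre of $\cY\to\Lambda$ is described by the isomorphism
\[
T\times_LY_0\xrightarrow{\ \cong\ }\cY_L\,;\qquad(x,g)\mapsto(x,g-\sigma(x)).
\]

\medbreak
\textbf{Step 2: counting conditions.} Consider the polynomials $P\in L[t_1,\dots,t_d,\sx_0,\dots,\sx_w]$ which have degree less than $M$ in each $t_i$ and are homogeneous of degree $e$ in $\sx$. They form a space of dimension at least $M^de^w/w!$.

Fix finitely many $(n+1)$-tuples $\Theta_\kappa$ of bihomogeneous forms, with no common zero on $G\times G$, each of which represents the subtraction wherever it does not vanish. As $T$ is Artinian, $\sigma|_T$ has a unimodular system of homogeneous coordinates $\hat\sigma\in\cO(T)^{n+1}$. Let $I\subset L[\sx_0,\dots,\sx_n]$ be the ideal generated by the forms which vanish on the scheme $Y_0$. By Step 1, the polynomial $P$ vanishes on $\cY_L$ provided that
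\[
P(t,\Theta_\kappa(\sx,\hat\sigma))=0\quad\text{in}\quad\cO(T)\otimes_LL[\sx]/I\qquad\text{for all }\kappa .
\]
The left side is homogeneous in $\sx$, of degree at most a constant times $e$. The closure of $Y_0$ has dimension less than $w$ and does not depend on $N$. So these are at most $C_2\,q^{Nd}e^{w-1}$ linear conditions on $P$; there are none if $Y_0$ is empty. Consequently there is a nonzero $P$ which vanishes on $\cY_L$, with
\begin{equation}\label{M}
M-1\leq(w!\,C_2/e)^{1/d}\,q^N .
\end{equation}

\medbreak
\textbf{Step 3: evaluation.} Embed $\Lambda$ in a projective space with homogeneous coordinates $\mathsf z$. After clearing denominators, $P$ becomes a polynomial $\widetilde P(\mathsf z,t,\sx)$ over $k$ which is homogeneous in $\mathsf z$. It vanishes on $\cY$ over a dense open subset of $\Lambda$. We multiply it by a power of a form in $\mathsf z$ which is nonzero on $\Lambda$ and vanishes outside that subset. Then it vanishes on all of $\cY$.

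Choose homogeneous coordinates $\hat\lambda$ of $\lambda$ and $\hat y_N$ of $y_N$ in $\st{R}$, of degree $O(q^a)$ and at most $C_1q^{b-N}$ respectively. Put
\[
\Phi=\widetilde P\big(\hat\lambda,\,t_1^{q^{b-N}},\dots,t_d^{q^{b-N}},\,\hat y_N\big)\in\st{R} .
\]
By \eqref{transc} we have $\Phi\neq0$. Since $\lambda$ and $y_N$ are morphisms on $V$, the vectors $\hat\lambda$ and $\hat y_N$ are locally multiples of unimodular vectors by regular functions. So $\Phi$ vanishes on $Z''$ by \eqref{into}. On the other hand, \eqref{M} gives
\[
\deg\Phi\leq O(q^a)+C_3(M-1)q^{b-N}+C_1e\,q^{b-N}\leq O(q^a)+\big(C_4e^{-1/d}+C_1e\,q^{-N}\big)q^b .
\]
Choose first $e$ and then $N$ so that the last bracket is less than $c/2$. As $a\ll b$, we get $\deg\Phi<c\,q^b$. This contradicts Lemma \ref{zeros}.
\end{proof}

\section{Maps with a modulus}

From now on $X$ and $U$ are as in the introduction. In particular $U$ is affine.

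\subsection{Characters of order $p$}

We use class field theory in the following form. Every character of finite order of $\CH_0(X|D)$ comes from a character of $\pi_1^{\mathrm{ab}}(U)$, through the Frobenius elements (\cite[Thm.~III]{KS}, and \cite[Thm.~1.2]{BKS} for all $p$). At the generic point of each component of $D$, the conductor of this character is at most the multiplicity of the component \cite[\S2]{KS}. For a character of order $p$, it follows that over the henselization at that point it is given by an Artin--Schreier equation whose pole order is at most this multiplicity \cite[Thm.~3.2]{Ka}.

\begin{lemma}\label{AS}
Given $D$, there is an effective divisor $D_1$ supported on $X-U$ with the following property. For every $m$ and every homomorphism $\chi\colon\CH_0(X_{k_m}|D)\to\Fp$, there is $f\in H^0(X,\cO(D_1))\otimes_kk_m$ such that
\[
\chi([x])=\Tr_{k_m/\Fp}f(x)\qquad\text{for all }x\in U(k_m).
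\]
\end{lemma}

\begin{proof}
For a function or a $1$-form on $U_{k_m}$, let $\rho\geq0$ denote its largest pole order along a component of the boundary. Let $c_0$ be the largest multiplicity of $D$. As $U$ is smooth and affine, $d\cO(U)\cong\cO(U)/\cO(U)^p$ is a projective $\cO(U)^p$-module. So $d\colon\cO(U)\to d\cO(U)$ has an $\cO(U)^p$-linear section $\varsigma$. This is a homomorphism over $U$ between vector bundles on $X^{(p)}$, and it has poles of bounded order. Hence there is $c_1$ with $\rho(\varsigma\omega)\leq\rho(\omega)+c_1$ for all $m$ and all $\omega\in d\cO(U_{k_m})$.

Since $U$ is affine, the character attached to $\chi$ is given by some $f\in\cO(U_{k_m})$, which we may alter by elements $g^p-g$. At each boundary component we can write $f=g_1^p-g_1+f_1$ over the henselization, where $f_1$ has a pole of order at most $c_0$. Then $df=df_1-dg_1$, so that $\rho(df)\leq\rho(f)/p+c_0+1$. Write $f-\varsigma(df)=g^p$ with $g\in\cO(U_{k_m})$, and put
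\[
f'=f-(g^p-g)=\varsigma(df)+g .
\]
With $c=c_0+c_1+1$ we obtain $\rho(f')\leq\rho(f)/p+c$. By repeating this step we reach a representative with $\rho\leq2c$.
\end{proof}

\subsection{The existence theorem}

Every morphism $U\to G$ has a modulus \cite[Thm.~4.1.1]{KSY}. The equivariant maps with modulus $D$ form a closed $\Z[F]$-submodule of $\prod_xG(k(x))$. Hence the elements in the closure of a finitely generated $\Z[F]$-submodule of $G(U)$ have a common modulus. We prove the converse.

\begin{theorem}\label{existence}
An equivariant map $s\colon U(\kb)\to G(\kb)$ with a modulus lies in the closure of a finitely generated $\Z[F]$-submodule of $G(U)$.
\end{theorem}

\begin{proof}
Let $D$ be a modulus of $s$.

\medbreak
\textbf{Step 1: $G=\Ga$.} Take $D_1$ as in Lemma \ref{AS}. Let $\Gamma$ be the $k$-span of the functions $f^{p^i}$ with $f\in H^0(X,\cO(D_1))$ and $i\geq0$. It is finitely generated over $\Z[F]$. We show that for each $m$ some element of $\Gamma$ agrees with $s$ on $U(k_m)$.

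Let $(a_\nu)$ and $(a_\nu^*)$ be dual bases of $k_m$ over $\Fp$ for the trace form. For a zero-cycle $z$ on $U_{k_m}$ we have $s(z_\kb)\in k_m$, and $z\mapsto\Tr_{k_m/\Fp}(a_\nu s(z_\kb))$ is a character of $\CH_0(X_{k_m}|D)$. Let $f_\nu$ represent it as in Lemma \ref{AS}. Then
\[
\gamma=\sum_\nu a_\nu^*\sum_{0\leq i<[k_m:\Fp]}f_\nu^{p^i}\ \in\ \Gamma\otimes_kk_m
\]
agrees with $s$ on $U(k_m)$. As $s$ is equivariant, so do the conjugates of $\gamma$ under $\operatorname{Gal}(k_m/k)$. Choose $c\in k_m$ with $\Tr_{k_m/k}(c)=1$. The sum of the conjugates of $c\gamma$ lies in $\Gamma$ and agrees with $s$ on $U(k_m)$.

\medbreak
\textbf{Step 2: $G$ semiabelian.} Let $\nu\colon C\to X_\kb$ be a curve as in the definition of a modulus, and put $E=\nu^*D$. Then $s$ induces a homomorphism $J_E(\kb)\to G(\kb)$ from the generalized Jacobian. It commutes with $F^i$ for all sufficiently divisible $i$. The kernel $J'$ of $J_E\to J_{E_{\mathrm{red}}}$ is connected and unipotent. The image of $J'(\kb)$ in $G(\kb)$ is killed by a power of $p$, so it is finite and is killed by $F^i-1$ for some such $i$. But $F^i-1$ is surjective on $J'(\kb)$, so this image is zero. Thus $s$ kills the divisor of every function on $C$ which equals $1$ at the boundary points. In particular $s$ factors through the Suslin homology $h_0(U_\kb)$.

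Let $A$ be the semiabelian Albanese variety of $U$. By Lang's theorem there is an Albanese morphism $\mathrm{alb}\colon U\to A$ over $k$. By \cite[Thm.~1.2]{SS} it identifies the degree zero part of $h_0(U_\kb)$ with $A(\kb)$. Hence
\[
s=\psi\circ\mathrm{alb}+g,
\]
where $g\in G(k)$ and $\psi\colon A(\kb)\to G(\kb)$ is a homomorphism commuting with $F$.

We claim that $\psi$ comes from $\Hom_k(A,G)\otimes\widehat\Z$. For a prime $\ell$, possibly equal to $p$, let $\psi_\ell$ be the induced map on the Tate modules formed with $\kb$-points. Over $k$, each of $A$ and $G$ is isogenous to the product of a torus and an abelian variety. There is no nonzero equivariant map between the Tate modules of a torus and an abelian variety. So some multiple $\ell^i\psi_\ell$ comes from an element $\phi\in\Hom_k(A,G)\otimes\Z_\ell$. For tori this is clear, and for abelian varieties it is Tate's theorem \cite{Ta}. For $\ell=p$ one uses the version for $p$-divisible groups \cite{WM}, whose \'etale parts are direct summands.

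Now $\phi$ kills $A[\ell^i](\kb)$. So for some $j$ the element $F^j\phi$ kills the group scheme $A[\ell^i]$ and is divisible by $\ell^i$. Thus $F^j\psi_\ell$ comes from $\Hom_k(A,G)\otimes\Z_\ell$. On the Tate module of $G$, the map $F$ is an automorphism with inverse in $\Z_\ell[F]$. This proves the claim. It follows that $s$ lies in the closure of the finitely generated group $\Hom_k(A,G)\circ\mathrm{alb}+G(k)$, which is stable under $F$.

\medbreak
\textbf{Step 3: the general case.} We argue by induction on $\dim G$. If $G$ is not semiabelian, it contains a subgroup $\Ga$; let $G_1$ be the quotient. The image of $s$ is the limit of a sequence in a finitely generated $\Z[F]$-module $\Gamma_1\subset G_1(U)$. As $H^1(U,\cO)=0$, some finitely generated $\Z[F]$-module $\Gamma_2\subset G(U)$ maps onto $\Gamma_1$. Lift the sequence to $\Gamma_2$. By compactness a subsequence converges to a map $s'$, which has a modulus. Then $s-s'$ has a modulus and takes values in $\Ga$, so Step 1 applies to it.
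\end{proof}

\section{Reciprocity and morphisms}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $Y\subset U\times G$ be a closed subscheme, and let $s\colon U(\kb)\to G(\kb)$ be an equivariant map with graph in $Y$. The following are equivalent.
\begin{itemize}
\item[(i)] The map $s$ has a modulus.
\item[(ii)] The map $s$ is a limit of sections of $Y$ over $U^{\perf}$ which have a common modulus.
\end{itemize}
In particular, $Y$ has a section over $U^{\perf}$ if and only if it contains the graph of an equivariant map with a modulus.
\end{theorem}

\begin{proof}
Having modulus $D$ is a closed condition, so (ii) implies (i). Assume (i). By Theorem \ref{existence}, $s$ lies in the closure of a finitely generated $\Z[F]$-module $\Gamma\subset G(U)$. By Corollary \ref{residual}, it is a limit of sections of $Y$ of the form $F^{-m}\gamma'$ with $\gamma'\in\Gamma$. Since $F$ is an automorphism of $G(\kb)$, a common modulus for $\Gamma$ is a modulus for all these sections.
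\end{proof}

\subsection{Homomorphisms of class groups}

\begin{theorem}\label{hom}
Let $(X',U')$ be a second pair as in the introduction, and let $D'$ be a modulus of a closed immersion $\iota\colon U'\to G$. Let $\varphi\colon\CH_0(X_\kb|D)\to\CH_0(X'_\kb|D')$ be a Galois equivariant homomorphism which takes the class of every point of $U(\kb)$ to the class of a point of $U'(\kb)$. Then there are $k$-morphisms $f_n\colon U\to U'$ such that the $\iota f_n$ have a common modulus and, for each $x\in U(\kb)$,
\[
\varphi([x])=[f_n(x)]\qquad\text{for all large }n .
\]
In particular, if $\varphi$ is nonzero on cycles of degree zero, there is a nonconstant morphism $U\to U'$.
\end{theorem}

\begin{proof}
The map $U'(\kb)\to\CH_0(X'_\kb|D')$ is injective, because $\iota$ factors through it. So $\varphi$ induces an equivariant map $f\colon U(\kb)\to U'(\kb)$, and $\iota f$ has modulus $D$. By Theorem \ref{existence}, $\iota f$ lies in the closure of a finitely generated module $\Gamma$. Apply Corollary \ref{residual} to $Y=U\times\iota(U')$ and $E=U(k_{n!})$, with $m$ divisible by $n!$. The resulting $\gamma'\in\Gamma$ has the form $\iota f_n$ for a $k$-morphism $f_n\colon U\to U'$. It agrees with $F^{-m}\gamma'$, and hence with $\iota f$, on $E$.
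\end{proof}

\begin{remark}\label{sharp}
\normalfont
The following examples on $U=\operatorname{Spec}k[t]$ show that the form of the results is forced.
\begin{itemize}
\item[(i)] Let $q\equiv1\bmod4$. The equation
\[
(y^2-t)(y^2-t-1)(y^2-t^2-t)=0
\]
has a solution in every $\widehat\cO_{U,x}$, but none in $k[t]^{\perf}$. So the modulus cannot be omitted from the last assertion of Theorem \ref{main}, and Corollary \ref{LG} fails for the infinitely generated module $\Gamma=k[t]$. Imposing the same equation on one matrix entry shows that Corollary \ref{LG} also fails for the noncommutative group $\mathrm{SL}_3$ and its finitely generated, $F$-stable subgroup $\mathrm{SL}_3(k[t])$, which is dense by strong approximation.
\item[(ii)] The map $x\mapsto x^{1/p}$ has a modulus and solves $y^p=t$. So the perfection is needed.
\item[(iii)] For $i\in\widehat\Z$, the map $F^i\colon\kb\to\kb$ is equivariant and has a modulus. There are uncountably many such maps, and only countably many morphisms $U^{\perf}\to\Ga$. So the limits are needed.
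\end{itemize}
\end{remark}

\end{document}
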